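\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
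\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ok}{\overline{k}}
\newcommand{\oF}{\overline{\FF}_q}
\newcommand{\tp}{\tilde{\pi}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Linear relations among Shintani sums]{A Kontsevich--Zagier theorem for Shintani sums in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convergent sums over $\FF_q[\theta]$ of rational functions with poles on hyperplanes, taken over sets defined by congruence, degree and sign conditions. They include Thakur's multiple zeta values and their Hurwitz analogues of every level. We prove an analogue of the Kontsevich--Zagier conjecture for these sums: every linear relation, once raised to a suitable power of the characteristic, follows from additivity and affine changes of variables. For Thakur's multiple zeta values no power is needed, so these rules do what the double shuffle relations are conjectured to do in characteristic zero. We also determine the perfect algebra that the sums generate over $\overline{\FF_q(\theta)}$.
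\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical theory}
A product of two real multiple zeta values (MZV's) can be expanded in two ways. Ihara, Kaneko and Zagier \cite{IKZ06} conjectured that the resulting regularized double shuffle relations generate all $\QQ$-linear relations among MZV's. Both expansions can be carried out on the defining series. One cuts the domain of summation into pieces. The other uses partial fractions and linear changes of variables.

These operations apply to all Shintani, or conical, sums: sums over the lattice points of a rational cone of a product of negative powers of linear forms (see \cite{GPZ14}). Terasoma \cite{Te04} showed that such sums are combinations of cyclotomic MZV's. The conjecture of Kontsevich and Zagier \cite{KZ01} makes a similar prediction for integrals: every relation among periods should follow from additivity, change of variables and Stokes' formula. Both conjectures are open. In this paper we prove a statement of this kind for all Shintani sums over $\FF_q[\theta]$.

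\subsection{The main results}\label{ss:main}
Let $A=\FF_q[\theta]$, where $q$ is a power of the prime $p$. Put $k=\FF_q(\theta)$ and $k_\infty=\FF_q(\!(1/\theta)\!)$, with $|x|=q^{\deg x}$. For positive integers $s_i$, Thakur \cite{T04} defined
\[
\zeta_A(s_1,\dots,s_r)=\sum_{\substack{a_i\in A\text{ monic}\\ \deg a_1>\dots>\deg a_r}}a_1^{-s_1}\cdots a_r^{-s_r}\in k_\infty .
\]
These values satisfy one product formula \cite{T10,Ch15}. Chang \cite{C16} gave an effective description of the relations in depth two. He pointed out that there was no second product formula, and so no analogue of the double shuffle relations as a natural source of $k$-linear relations.

Much has been proved since. The work of Ngo Dac \cite{ND21}, Chang--Chen--Mishiba \cite{CCM23} and Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP24} gives a basis in every weight. As Todd \cite{To18} conjectured, all relations are obtained by applying certain operators to one identity of Thakur \cite{CCM23,Hu26}. The MZV's span a polynomial algebra \cite{L26}. Bases are also known for MZV's twisted by roots of unity \cite{IKLNP24,IKLNP24b}. These results take Thakur's identity as an input, and they do not allow congruence conditions on the $a_i$.

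We start from the remark that $\deg a\le \deg b$ is equivalent to $\deg a<\deg\theta b$. It gives a second product formula, in which a congruence condition appears:
\[
\zeta_A(r)\zeta_A(s)=\zeta_A(r,s)+\theta^{s}\sum_{\substack{a,b\text{ monic},\ \theta\mid b\\ \deg b>\deg a}}b^{-s}a^{-r}.
\]
We therefore work with a class of sums that is stable under all affine changes of variables.

A \emph{form} is an affine function $\ell:k^n\to k$, possibly constant. Consider the following conditions on $x\in k^n$, where $\ell,\ell'$ are forms and $H$ is an open subgroup of finite index in $k_\infty^\times$:
\[
\text{(a) }\ \ell(x)\in A,\qquad \text{(b) }\ |\ell(x)|\le|\ell'(x)|,\qquad \text{(c) }\ \ell(x)\in H .
\]
Condition (c) takes the place of positivity; being monic is an example. A subset of $k^n$ is \emph{polyhedral} if it is defined by a finite Boolean combination of such conditions and lies in $N^{-1}A^n$ for some nonzero $N\in A$.

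A \emph{summand} is a function $F:k^n\to k$ with two properties. First, it is a finite sum $\sum_i\one_{\Delta_i}P_i/Q_i$, where $\Delta_i$ is polyhedral, $P_i$ is a polynomial over $k$, and $Q_i$ is a product of forms with no zero on $\Delta_i$. Second, $F(x)\to0$ as $x$ leaves the finite subsets of $k^n$. We call $\sum_xF(x)\in k_\infty$ a \emph{Shintani sum}.

For an injective affine map $g:k^m\to k^n$, let $g_*F$ be $F\circ g^{-1}$ extended by zero. Define
\[
\cP=\bigoplus_{n\ge0}\{\text{summands on }k^n\}\Big/\langle F-g_*F\rangle .
\]
Thus two summands have the same class $[F]$ when one can be turned into the other by three rules: additivity in the domain, additivity in the summand (which includes partial fractions), and affine change of variables. The product $F(x)F'(x')$ makes $\cP$ a commutative $k$-algebra, and summation is a homomorphism $\per:\cP\to k_\infty$.

\begin{theorem}\label{T:KZ}
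Let $F$ be a summand. Then $\sum_xF(x)=0$ if and only if $[F^{p^e}]=0$ in $\cP$ for some $e\ge0$. Moreover $[F^p]=[F]^p$, so the kernel of $\per$ is the nilradical of $\cP$.
\end{theorem}

Every element of $\cP$ is the class of one summand, so the theorem covers all linear and polynomial relations over $k$. Kontsevich and Zagier allow algebraic integrands. If we likewise allow $p$-power roots of summands, then $\cP$ is replaced by its perfection, and Theorem~\ref{T:KZ} says that \emph{every relation follows from the three rules}. We do not know whether $e=0$ always suffices. It does for Thakur's values.

\begin{theorem}\label{T:MZV}
Every $k$-linear relation among the values $\zeta_A(s_1,\dots,s_r)$ holds in $\cP$ among the classes of their defining summands.
\end{theorem}

We can also say which numbers occur. A \emph{ray} is a set $(\alpha+NA)\cap cH$, with $\alpha\in k$, $N,c\in k^\times$ and $H$ as in (c). A \emph{multiple Hurwitz value} is defined like $\zeta_A(s_1,\dots,s_r)$, with each $a_i$ running over a ray; for $r=0$ it is $1$.

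Let $k^{\ab}\subset\ok$ be the maximal abelian extension of $k$. Call a pair $(s,b)$ \emph{admissible} if the following hold:
\begin{itemize}
\item $s\in\ZZ[1/p]$ is positive, and $b$ lies in the perfect closure of $k^{\ab}$ and is integral over $A$;
\item all conjugates of $b$ have absolute value at most $q^{sq/(q-1)}$, and $|b|<q^{sq/(q-1)}$.
\end{itemize}
Put $L_d=\prod_{i=1}^d(\theta-\theta^{q^i})$. To a word $\bj=((s_1,b_1),\dots,(s_r,b_r))$ of admissible pairs we attach the Carlitz multiple polylogarithm (cf.~\cite{C14})
\[
\Li_{\bj}=\sum_{d_1>\dots>d_r\ge0}\ \prod_{i=1}^r\frac{b_i^{q^{d_i}}}{L_{d_i}^{s_i}} .
\]
Let $\tp$ be the Carlitz period and put $\Pi=\ok[\tp^{1/p^\infty}]$.

\begin{theorem}\label{T:Structure}
\begin{enumerate}
\item Every Shintani sum is a $k$-linear combination of multiple Hurwitz values.
\item The $\ok$-span of the $p$-power roots of all Shintani sums equals the $\Pi$-span of all $\Li_{\bj}$.
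\item There is a set $J$ of admissible pairs such that the $\Li_{\bj}$, for all words $\bj$ in $J$, form a basis of this $\Pi$-module.
\end{enumerate}
\end{theorem}

The sets $J$ are described in Theorem~\ref{T:Indep}.

\subsection{Methods of proof}
The proof has four steps.
\begin{enumerate}
\item[(I)] \underline{Reduction to nested sums}. We truncate the sums at degree $d$ and apply the rules uniformly in $d$. The resulting ring is generated by sums in one variable, under products and summation over $d$ (Theorem~\ref{T:Reduction}).
\item[(II)] \underline{The ring of reciprocal sums}. The one-variable sums $\sum1/a$ satisfy distribution relations and a three-term relation. We show that these give a presentation of an explicit ring, after perfection (Theorem~\ref{T:Presentation}). This is the main step. We classify all solutions of the relations in a field by their supports, which are closed $k$-subspaces of the ad\`eles.
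\item[(III)] \underline{Linear independence}. The nested sums that remain have linearly independent values (Theorem~\ref{T:Indep}).
\item[(IV)] \underline{The period map}. We compare the formal nested sums with their values.
\end{enumerate}

Several ingredients come from earlier work. The relations in (II) are an adelic form of the reciprocal maps of Pink--Schieder \cite{PS14} and Pink \cite{Pi21}. The interpolation of finite sums by algebraic functions is the theory of solitons of Thakur and Anderson (see \cite[Ch.~8]{T04}); our formula \eqref{E:soliton} is essentially in \cite[\S4]{A06}. Equation \eqref{E:shtuka} is that of a rank one Drinfeld shtuka. Step (III) applies the criterion of \cite{ABP04} in the manner of \cite{P08,C14}, with a size estimate like that of \cite[\S6]{C16}. The proof of Theorem~\ref{T:MZV} uses the basis theorem of \cite{CCM23,IKLNP24} and the elimination procedure of \cite{IKN26}. The other two theorems do not depend on these.

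\subsection{Outline of this paper}
Section~2 collects the preliminaries. Sections~3--6 carry out Steps (I)--(IV).

\section{Preliminaries}

\subsection{Notation}
Fix $\ok\subset\CC_\infty$, where $\CC_\infty$ is the completed algebraic closure of $k_\infty$. The perfection $R^{\perf}$ of a ring $R$ is its direct limit under $x\mapsto x^p$. The kernel of $R\to R^{\perf}$ is the nilradical.

Let $\Ad$ be the ad\`ele ring of $k$ and put $\cO=\prod_v\cO_v$. Let $\iota$ be the id\`ele with component $\theta$ at $\infty$ and $1$ elsewhere, so that $\Ad^\times=k^\times\iota^{\ZZ}\cO^\times$. The letter $K$ always denotes a compact open $\FF_q$-subspace of $\Ad$. Put $K_m=\iota^{m-1}\cO$. Then $\Ad=k\oplus K_0$, and $k\cap K_d=\{a\in A:\deg a<d\}$. The groups $aK_m$, for $a\in k^\times$ and $m\in\ZZ$, form a basis of neighborhoods of $0$.

Let $\fS$ be the ring of \emph{germs}: sequences $(f(d))_d$ in $\ok$, modulo those that vanish for large $d$. It has the automorphism $(\sigma f)(d)=f(d+1)$. Limits of germs are always taken along $d=j!$, $j\to\infty$. By Moore's determinant, the map
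\begin{equation}\label{E:Moore}
\ok\otimes_{\FF_q}\ok\to\fS,\qquad c\otimes b\mapsto(cb^{q^d})_d,
\end{equation}
is injective. It identifies $\ok\otimes\oF$ with the periodic germs. Let $\cC$ be the ring of periodic functions $\ZZ\to k$. A sum over $p$ full periods vanishes, so every $c\in\cC$ equals $(\sigma-1)c^*$ for some $c^*\in\cC$.

\subsection{Cyclotomic fields revisited}
Let $\kappa\supset\FF_q$ be an algebraically closed field and $v$ a place of $k$. In the completed tensor product $\kappa\ho_{\FF_q}k_v$ write $t$ for $1\otimes\theta$. Thus $\kappa\ho\cO_v=\prod_\zeta\kappa[\![t-\zeta]\!]$, over the roots $\zeta$ of $v$, if $v$ is finite, and $\kappa\ho\cO_\infty=\kappa[\![1/t]\!]$. Let $W\mapsto W^{(1)}$ be the $q$th power map on the factor $\kappa$. The pairing
\[
\langle W,x\rangle=-\sum_{\zeta\mid v}\Res_{t=\zeta}W\,x(t)\,dt
\]
identifies $\kappa\ho k_v$ with the space of $\FF_q$-linear maps $k_v\to\kappa$ with open kernel. We have $\langle tW,x\rangle=\langle W,\theta x\rangle$ and $\langle W^{(1)},x\rangle=\langle W,x\rangle^q$.

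For $v$ finite put $h_v(B,C)=Bt-C$ and $\delta_v=1$. Put $h_\infty(B,C)=B-C/t$ and $\delta_\infty=1/t$. Let $Z_v$ be the curve in the $(B,C)$-plane on which $h_v$ is not a unit at $v$. Two such curves meet only at the origin.

Choose units $\omega_v\in\ok\ho\cO_v$ with $\omega_v^{(1)}=h_v(1,\theta)\omega_v$, where $\omega_\infty$ has constant term $1$. Let $k'$ be the extension of $k$ generated by their coefficients with respect to $\FF_q$-bases of the $\cO_v$. We use three facts due to Carlitz and Hayes \cite{Ha74}.
\begin{itemize}
\item For $v$ finite, the coefficients of $\omega_v$ generate the $v$-power torsion field of the Carlitz module. This field has Galois group $\cO_v^\times$ and is totally ramified at $v$.
\item Every $A$-linear automorphism of the Carlitz torsion is induced by an automorphism of $\ok/k$.
\item $k'\oF=k^{\ab}$.
\end{itemize}

For $s\in\ZZ[1/p]$ with $s\ge0$, let $\cB_s(k')$ be the set of $b\in k'^{\perf}$ that are integral over $A$ and whose conjugates all have absolute value at most $q^{sq/(q-1)}$. Define $\cB_s(k^{\ab})$ in the same way. With a variable $u$, put
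\[
\cN=\bigoplus_s\cB_s(k')u^s,\qquad B=u^{q-1},\qquad C=\theta^qu^{q-1},\qquad y_v=u\,\omega_v^{(1)} .
\]
Then $y_v^{(1)}=h_v(B,C)y_v$. We call $s$ the \emph{weight}.

\begin{lemma}\label{L:N}
\begin{enumerate}
\item $\cN$ is the integral closure of $\FF_q[B,C]$ in $k'(u)^{\perf}$, and $\FF_q$ is algebraically closed in $k'$.
\item $\cO^\times$ acts on $\cN$ by graded automorphisms that fix $B,C$ and send $y_v$ to $g_vy_v$.
\item The $\FF_q$-algebra homomorphisms $\cN\to\kappa$ correspond bijectively to the following data: a point $(B,C)\in\kappa^2$ and, for each $v$ with $(B,C)\notin Z_v$, a unit $y_v\in\kappa\ho\cO_v$ with $y_v^{(1)}=h_v(B,C)y_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral closure is graded. An element $bu^s$ belongs to it exactly when $b$ is integral over $\FF_q[\theta]$ and $b^{q-1}\theta^{-qs}$ is integral over $\FF_q[1/\theta]$. So it equals $\cN$. The equations for the $y_v$ show that their coefficients are integral over $\FF_q[B,C]$. These coefficients generate $k'(u)$ up to a purely inseparable extension.

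Outside $Z_v$, the unit solutions of $y^{(1)}=h_vy$ form a pro-\'etale $\cO_v^\times$-torsor, which is open and closed among all solutions at each finite level. Let $X_v$ be the normalization of the punctured plane in this torsor.

Near $Z_v\smallsetminus\{0\}$, make the \'etale base change that extracts a $(q-1)$st root of $B$ if $v$ is finite, or of $-C$ if $v=\infty$. Divide $y$ by this root. The equation becomes $y^{(1)}=(t-\eta)y$ with $\eta=C/B$, or $y^{(1)}=(t^{-1}-\eta)y$ with $\eta=B/C$. In both cases this is a smooth pullback of a Carlitz torsion tower over $\FF_q[\eta]$, totally ramified along $Z_v$. Hence $X_v$ has exactly one geometric point above each geometric point of $Z_v\smallsetminus\{0\}$.

At each point of the punctured plane at most one $X_v$ ramifies, so the fiber product of the $X_v$ is normal. It is geometrically connected, because the stabilizer of a component contains every inertia group $\cO_v^\times$. Its function field is therefore the field generated by the $y_v$. This field is regular over $\FF_q$ and has Galois group $\cO^\times$ over $\FF_q(B,C)$.

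This proves (1), and (3) away from the origin. Above the origin there is one point, since $\cN$ is graded with $\cB_0(k')=\FF_q$. Finally, an element of $\cO^\times$ multiplies $u$ by a constant and preserves $k'^{\perf}$, which gives (2).
\end{proof}

\subsection{Review of the ABP criterion}
Let $\TT\subset\CC_\infty[\![t]\!]$ be the Tate algebra, and let $f^{(m)}$ be obtained from $f$ by raising its coefficients to the power $q^m$. Fix $\lambda$ with $\lambda^{q-1}=-\theta$ and put $\Omega=\lambda^{-q}\prod_{i\ge1}(1-t/\theta^{q^i})$. Then $\Omega^{(-1)}=(t-\theta)\Omega$ and $\Omega^{(d)}(\theta)=1/(\tp L_d)$. The number $\tp$ is transcendental over $k$.

\begin{theorem}[{\cite[Thm.~3.1.1, Prop.~3.1.3]{ABP04}}]\label{T:ABP}
Let $\Phi$ be a square matrix over $\ok[t]$ with $\det\Phi=c(t-\theta)^m$, $c\ne0$. Let $\psi$ be a column vector over $\TT$ with $\psi^{(-1)}=\Phi\psi$. Then $\psi$ is entire, and every $\ok$-linear relation among the entries of $\psi(\theta)$ is the specialization of a $\ok[t]$-linear relation among the entries of $\psi$.
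\end{theorem}

\subsection{Two elementary lemmas}

\begin{lemma}\label{L:PF}
Let $\ell_j$ be nonzero forms on $k^n$, let $s_j\ge1$, and let $P$ be a polynomial. Then $P/\prod\ell_j^{s_j}$ is a linear combination of monomials $y_1^{e_1}\cdots y_n^{e_n}$ in affine coordinate systems $y$, where each $y_i$ with $e_i<0$ is one of the $\ell_j$. If $P=1$ and the linear parts of the $\ell_j$ span the dual of $k^n$, then all $e_i$ can be taken negative.
\end{lemma}

\begin{proof}
A dependence among the linear parts gives $\sum c_j\ell_j=c$ with, say, $c_1\ne0$. If $c\neq0$, multiply repeatedly by $1=\sum c_j\ell_j/c$. If $c=0$, use $1=-\sum_{j\ne1}c_j\ell_j/(c_1\ell_1)$. Eventually each term loses a form, and the span of the linear parts does not change. When the linear parts are independent, complete the forms to a coordinate system and expand $P$.
\end{proof}

For the second lemma, let $\cA^0\to\cA$ be a homomorphism of algebras over a field $\kappa$, compatible with $\kappa$-automorphisms $\sigma$. Assume that $\sigma-1$ is surjective on $\cA$ with kernel $\kappa$. Let $(f_i)$ be elements of $\cA^0$ that span $\cA^0/(\sigma-1)\cA^0$. For words $\bi$ in the indices, choose $I_{\bi}\in\cA$ with
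\[
I_\emptyset=1,\qquad(\sigma-1)I_{i\bi}=f_iI_{\bi}.
\]
Let $\cA_r$ be the $\cA^0$-span of the $I_{\bi}$ of length $|\bi|\le r$, and put $\cA_{-1}=0$.

\begin{lemma}\label{L:Words}
Suppose $(\sigma-1)Y\in\sum_{|\bi|=r}b_{\bi}I_{\bi}+\cA_{r-1}$, where $b_{\bi}=\sum_ic_{i\bi}f_i+(\sigma-1)g_{\bi}$ with $c_{i\bi}\in\kappa$ and $g_{\bi}\in\cA^0$. Then $Y\in\sum c_{i\bi}I_{i\bi}+\cA_r$.
\end{lemma}

\begin{proof}
Put $Y'=Y-\sum c_{i\bi}I_{i\bi}-\sum g_{\bi}I_{\bi}$. The identity $(\sigma-1)(gI)=((\sigma-1)g)I+\sigma(g)(\sigma-1)I$ shows that $(\sigma-1)Y'\in\cA_{r-1}$. If $r=0$ then $Y'\in\kappa$. Otherwise $Y'\in\cA_r$ by induction on $r$.
\end{proof}

\section{Step I: Reduction to nested sums}

\subsection{The formulation}
We consider functions of $(x,d)\in k^n\times\ZZ$, and we identify two of them if they agree for all large $d$. Besides (a)--(c) we allow the conditions
\[
\text{(d) }\ \deg\ell(x)\le d,\qquad\text{(e) }\ d\equiv r\pmod m .
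\]
A \emph{cutoff} is a $k$-linear combination $\chi$ of products of indicator functions of conditions (a)--(e) which, for some $N$ and $c_0$, vanishes unless $x\in N^{-1}A^n$ and $\deg x_i\le d+c_0$ for all $i$. A \emph{family} on $k^n$ is a finite sum of functions
\[
g_*(\chi\cdot x_1^{-s_1}\cdots x_m^{-s_m}),
\]
where $\chi$ is a cutoff on $k^m$, all $s_i\ge1$, and $g:k^m\to k^n$ is an injective affine map independent of $d$. Here and below $0^{-s}=0$.

Let $\cT$ be the direct sum of the spaces of families, modulo the elements $F-g_*F$. It is a commutative $\cC$-algebra, and the shift $d\mapsto d+1$ is an automorphism $\sigma$. Summing over $x$ gives a homomorphism $\ev:\cT\to\fS$ that commutes with $\sigma$.

Along $d=j!$, each of the conditions (d) and (e) is eventually constant at each $x$. Also $\prod x_i^{-s_i}$ tends to zero on $N^{-1}A^m$. So the pointwise limit of a family is a summand. We obtain a homomorphism $\lim:\cT\to\cP$ with $\per\circ\lim=\lim\circ\ev$.

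For $U\subset\Ad$ compact open and $s\ge1$, let $z_s(U)\in\cT$ be the class of $\one_{\iota^dU}(x)x^{-s}$. This is a family. Indeed, $U$ is a finite disjoint union of products of a congruence class and a ball in $k_\infty$. For an open subgroup $H_0$ of $\cO_\infty^\times$, the condition $x\in\theta^dcH_0$ means that $\deg(x/c)=d$ and $x/c\in\theta^{\ZZ}H_0$. The element $z_s(U)$ is additive in $U$, and
\[
z_s(aU)=a^{-s}z_s(U)\quad(a\in k^\times),\qquad\sigma z_s(U)=z_s(\iota U).
\]
Call $U$ \emph{outer} if $x_\infty\ne0$ for all $x\in U$. In that case $\lim z_s(U)=0$.

\begin{theorem}\label{T:Reduction}
\begin{enumerate}
\item The map $\sigma-1$ is surjective on $\cT$, and its kernel is $k$.
\item The map $\lim:\cT\to\cP$ is surjective.
\item Let $\cT'\subset\cT$ be a $\cC$-submodule containing $1$. Suppose that $z_s(U)\cT'\subset\cT'$ for all $s$ and all outer $U$, and that $(\sigma-1)Y\in\cT'$ implies $Y\in\cT'$. Then $\cT'=\cT$.
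\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{T:Reduction}}
(1) Let $\chi$ be a cutoff and let $d_0$ be large. For $d\ge d_0$ we may multiply $\chi$ by the indicator functions of $x\in N^{-1}A^n$, of $\deg\theta^{-c_0}x_i\le d$ and of $\deg\theta^{d_0}\le d$. Now split according to which of the forms compared with $d$ is largest. This writes $\chi$, for $d\ge d_0$, as a sum of terms
\begin{equation}\label{E:normal}
c(d)\,\one_\Delta(x)\,\one_{\deg\ell(x)\le d},
\end{equation}
where $c\in\cC$, the set $\Delta$ is polyhedral, and $\deg\ell\ge\max(d_0,\deg x_i-c_0)$ on $\Delta$.

Summing \eqref{E:normal} from $d_0$ to $d-1$ replaces $c(d)$ by $c^*(d)-c^*(\deg\ell(x))$. Congruences on $\deg\ell(x)$ are conditions of type (c), so the result is a cutoff. Hence, for every family $F$, the function $(SF)_d=\sum_{d_0\le i<d}F_i$ is a family. It satisfies $(\sigma-1)SF=F$.

Suppose that $\sigma-1$ kills the class of $F$. Then $F_{d+1}-F_d=\sum_j(G_j-g_{j*}G_j)_d$ for all $d\geq d_0$, if $d_0$ is large. Applying $S$ shows that $F$ has the same class as the constant family $F_{d_0}$. This function has finite support, so its class lies in $k$.

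\smallskip
(2) We show by induction on $n$ that the class of a summand $F$ on $k^n$ is in the image. By Lemma~\ref{L:PF}, $F$ is a combination of terms $\one_\Delta y_1^{e_1}\cdots y_n^{e_n}$. A term with all $e_i<0$ is a summand and is the limit of its truncations. After subtracting these terms, we may assume that the $j$th term is, on its set $\Delta$, a polynomial of degree $e(j)$ along some direction $v_j\in k^n$.

Choose a finite $\FF_p$-subspace $E_j\subset kv_j\cap A^n$ of dimension greater than $e(j)$, whose translations preserve all conditions (a) that occur. A polynomial of degree $e(j)$ sums to zero over each coset of $E_j$. Put $E=\sum E_j$, and let $\Lambda=N^{-1}A^n$ contain all the sets $\Delta$.

Suppose that all nonconstant forms that occur are large enough at $x\in\Lambda$. Then every $\one_\Delta$ is constant on $x+E$, and so $\sum_{e\in E}F(x+e)=0$. The other $x\in\Lambda$ lie on finitely many hyperplanes, because a form takes finitely many values of bounded size on $\Lambda$.

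Choose $N'$ such that $E$ injects into $\Lambda/N'\Lambda$. Then $E$ has a fundamental domain $\Xi\subset\Lambda$ that is a union of cosets of $N'\Lambda$. Translating the pieces $F\one_{\Xi+e}$ gives
\[
[F]=\Big[\one_\Xi(x)\sum_{e\in E}F(x+e)\Big].
\]
The right side is supported on finitely many hyperplanes, so the induction hypothesis applies.

\smallskip
(3) We show by induction on $n$ that families on $k^n$ have classes in $\cT'$. The case $n=0$ is clear. By Lemma~\ref{L:PF}, the restriction of a family to a hyperplane is a family. So we may neglect families supported on finitely many hyperplanes.

It suffices to treat $\chi\prod x_i^{-s_i}$ with $\chi$ as in \eqref{E:normal} and $c=1$. We may also apply $\sigma-1$. After this, $\theta^{-d}x$ stays in a compact subset of $k_\infty^n\smallsetminus\{0\}$ on the support.

Let $\xi$ be a point of that compact set. Let $y=(y_1,\dots,y_m)$ be a basis of the $k$-linear forms that vanish at $\xi$. Then $m<n$. Call a form \emph{large} if its linear part does not vanish at $\xi$. Every other form is a function of $y$. Suppose that $D$ is a small compact open neighborhood of $\xi$, that $d$ is large and that $x\in\theta^dD$. Then each condition (b), (c) or (d) in $\chi$ that involves a large form depends only on $d$, and does so periodically. We may also assume that the large coordinates do not vanish on $D$.

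Cover the compact set by finitely many such $D$ and make them disjoint. We are reduced to a family
\begin{equation}\label{E:piece}
\one_{\iota^d\mathbf U}(x)\,\psi(y,d)\prod_{i=1}^n\ell_i(x)^{-s_i}.
\end{equation}
Here $\mathbf U\subset\Ad^n$ is compact open, and $\psi$ is a product of indicator functions of conditions on $(y,d)$. The $\ell_i$ form a basis of the linear forms, and no large $\ell_i$ vanishes at $x_\infty$ for $x\in\mathbf U$.

If more than $n-m$ of the $\ell_i$ are large, there is a relation $\sum_{i\in I}c_i\ell_i=\mu(y)\ne0$ among large ones, with all $c_i\neq0$. Multiply by $1=\sum_{i\in I}c_i\ell_i/\mu$ until each term has lost one $\ell_i$ with $i\in I$. Away from hyperplanes, this gives terms \eqref{E:piece} with fewer large forms.

So assume that exactly $n-m$ of the $\ell_i$ are large. Take the $\ell_i$ as coordinates, and write $\mathbf U$ as a disjoint union of nonempty boxes $\prod U_i$. Each box contributes the product of $\prod_{\ell_i\text{ large}}z_{s_i}(U_i)$ and a family in $m$ variables. These $U_i$ are outer and $m<n$, so the product lies in $\cT'$. \qed

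\subsection{Proof of Theorem~\ref{T:Structure}(1)}
Truncate each multiple Hurwitz sum by the condition $\deg a_1<d$. Let $\cT'$ be the $\cC$-span of $1$ and these classes. The substitution $a_i=\theta a_i'$ shows that $\sigma\cT'\subset\cT'$. Let $Y$ be one of the generators.

Let $U$ be outer. After splitting and scaling $U$, we may assume that $k\cap\iota^dU$ is the set of elements of degree $d$ in a fixed ray. Then $z_s(U)Y=(\sigma-1)Y'$, where $Y'$ is a truncated Hurwitz sum with one more variable. So $z_s(U)Y\in\cT'$.

For $c\in\cC$ we have $cY=(\sigma-1)(c^*Y-Y'')$. Here $Y''\in\cT'$ is obtained from $Y$ by inserting the factor $c^*(\deg a_1+1)$, and $Y''=0$ if $Y=1$. Theorem~\ref{T:Reduction} now gives $\cT'=\cT$ and $\lim\cT'=\cP$. \qed

\section{Step II: The ring of reciprocal sums}

\subsection{The formulation}
Let $\cR$ be the graded commutative $k$-algebra with generators $[U]$ of weight one, for $U\subset\Ad\smallsetminus\{0\}$ compact open, and relations
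\begin{gather*}
[U\sqcup U']=[U]+[U'],\qquad[aU]=a^{-1}[U]\quad(a\in k^\times),\\
[x+K][x'+K]=\big([x+K]+[x'+K]\big)[x+x'+K]\quad(x,\,x',\,x+x'\notin K).
\end{gather*}
Put $\sigma[U]=[\iota U]$. We will see in Lemma~\ref{L:zs} that $[U]\mapsto z_1(U)$ defines a homomorphism $\cR\to\cT$.

Next put $\cD^0=\ok\otimes_{\FF_q}\cN$. By Lemma~\ref{L:N}, this is a perfect normal graded domain, integral over $\ok[B,C]$. By \eqref{E:Moore}, each graded piece embeds in $\fS$ through
\[
bu^s\longmapsto f_{s,b}=\big(b^{q^d}/L_d^s\big)_d .
\]
A nonzero homogeneous element divides a nonzero homogeneous polynomial in $B,C$, so its germ is invertible. Hence the graded pieces of the ring $\cQ$ of homogeneous fractions of $\cD^0$ also embed in $\fS$.

In expressions such as $\theta B-C$, the letter $\theta$ now denotes a scalar in $\ok$. Since $L_{d+1}=L_d(\theta-\theta^{q^{d+1}})$, we have
\begin{equation}\label{E:sigma}
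\sigma(\nu)=\nu^q/(\theta B-C)^s\qquad(\nu\in\cN\text{ of weight }s).
\end{equation}
In particular $\theta B-C=\sigma(\theta^qB-C)$, and it follows that $\cD^0\subset\sigma\cD^0$. Define
\[
\cD=\bigcup_{m\ge0}\sigma^m\cD^0\subset\cQ .
\]
This is a perfect normal graded domain with automorphism $\sigma$. By \eqref{E:sigma},
\begin{equation}\label{E:loc}
\cD\subset\cD^0\big[(\theta B^{q^j}-C^{q^j})^{-1}:j\ge0\big].
\end{equation}

\begin{theorem}\label{T:Presentation}
The assignment $[U]\mapsto\ev z_1(U)$ defines a graded isomorphism
\[
\rho:(\cR\otimes_k\ok)^{\perf}\longrightarrow\cD .
\]
\end{theorem}

\subsection{Formal identities}
For a coset $U$ of $K$ put
\[
Z_U(X)=\frac{\one_U(0)}{X}+\sum_{s\ge1}(-X)^{s-1}z_s(U)\in\cT(\!(X)\!).
\]
This is the formal version of $\sum_{a\in k\cap\iota^dU}1/(X+a)$. Let $U'$ be another coset of $K$, and consider the identity
\[
\frac1{(X+a)(X'+a')}=\Big(\frac1{X+a}+\frac1{X'+a'}\Big)\frac1{X+X'+a+a'} .
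\]
Multiply it by $XX'(X+X')$ and expand in $X,X'$. In the two terms on the right, take $(a,a+a')$ and $(a',a+a')$ as variables. We obtain
\begin{equation}\label{E:ZZ}
Z_U(X)Z_{U'}(X')=\big(Z_U(X)+Z_{U'}(X')\big)Z_{U+U'}(X+X').
\end{equation}

The case $U=U'=K$ shows that $E_K=1/Z_K=X+\cdots$ is additive. It is $\FF_q$-linear because $cK=K$ for $c\in\FF_q^\times$. Taking $U'=K$ and $X=0$ gives
\begin{equation}\label{E:Goss}
Z_{x+K}=\frac{z}{1+zE_K},\qquad z=z_1(x+K),\quad x\notin K .
\end{equation}
Summing over the cosets of $K$ in $K+\FF_qx$ then gives
\begin{equation}\label{E:step}
E_{K+\FF_qx}=E_K-z^{q-1}E_K^q .
\end{equation}

\begin{lemma}\label{L:zs}
The assignment $[U]\mapsto z_1(U)$ defines a homomorphism $\cR\to\cT$. Its image contains every $z_s(U)$.
\end{lemma}

\begin{proof}
The three-term relation is \eqref{E:ZZ} at $X=X'=0$. For the second claim we use induction on $s$. By \eqref{E:Goss}, if $x\notin K$ then $z_s(x+K)$ is a polynomial in $z_1(x+K)$ and the $z_{s'}(K)$ with $s'<s$. This settles the case $0\notin U$. If $0\in U$, use
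\[
(1-\theta^{-s})z_s(U)=z_s(U\smallsetminus\theta U)-z_s(\theta U\smallsetminus U).\qedhere
\]
\end{proof}

\begin{corollary}\label{C:Frob}
For every summand $F$ we have $[F^p]=[F]^p$.
\end{corollary}

\begin{proof}
Raising families to the $p$th power pointwise induces a ring endomorphism $\varphi$ of $\cT$ that commutes with $\sigma$. Let $\cT'$ be the subring on which $\varphi(Y)=Y^p$. Since $E_K\equiv X\bmod X^p$, formula \eqref{E:Goss} gives $z_p(x+K)=z_1(x+K)^p$. So $\cT'$ contains $\cC$ and the image of $\cR$.

If $(\sigma-1)Y\in\cT'$, then $\varphi(Y)-Y^p$ is killed by $\sigma-1$ and by $\ev$, so it is zero. Now apply Theorem~\ref{T:Reduction}.
\end{proof}

Let $e_m$ be the ad\`ele with component $\theta^m$ at $\infty$ and $0$ elsewhere. Let $e'$ have component $1/\theta$ at the place $(\theta)$ and $0$ elsewhere. Then
\begin{equation}\label{E:twosteps}
K_{m+1}=K_m\oplus\FF_qe_m,\qquad\theta^{-1}K_{m+1}=K_m\oplus\FF_qe' .
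\end{equation}
In $\cR$ put
\[
B_m=[e_m+K_m]^{q-1},\qquad C_m=\theta[e'+K_m]^{q-1} .
\]
We use the same letters for the images of these elements. Write $E=E_{K_0}=\sum_j\gamma_jX^{q^j}$. Since $E_{aK}(aX)=aE_K(X)$, formulas \eqref{E:step} and \eqref{E:twosteps} give, in $\cT[\![X]\!]$,
\begin{equation}\label{E:twoE}
(\sigma E)(X)=E-B_0E^q,\qquad(\sigma E)(\theta X)=\theta E-C_0E^q .
\end{equation}
Hence $(\theta^{q^j}-\theta)\gamma_j=(\theta^{q^j}B_0-C_0)\gamma_{j-1}^q$. So $\gamma_j$ is a homogeneous polynomial of weight $q^j-1$ in $B_0,C_0$.

\subsection{The points of $\cR$}
Let $\kappa\supset\ok$ be algebraically closed. A \emph{point} is a $k$-algebra homomorphism $z:\cR\to\kappa$, and we write $z(U)$ for $z([U])$. Put
\[
V_K=K\cup\{x\notin K:z(x+K)\ne0\}.
\]
Define $w_K:V_K\to\kappa$ by $w_K=0$ on $K$ and $w_K(x)=1/z(x+K)$ elsewhere. The relations say that $V_K$ is an $\FF_q$-subspace and that $w_K$ is $\FF_q$-linear with kernel $K$. They also give $V_{aK}=aV_K$ and $w_{aK}(ax)=aw_K(x)$.

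For $K\subset K'$, let $P(X)=X\prod(1-X/\omega)$, where $\omega$ runs over the nonzero elements of $w_K(V_K\cap K')$. The logarithmic derivative of $P$ is $1/P$, so additivity gives
\begin{equation}\label{E:P}
V_{K'}=V_K+K',\qquad w_{K'}=P\circ w_K\ \text{ on }V_K .
\end{equation}
The \emph{support} $V=\bigcap_KV_K$ is a closed $k$-subspace of $\Ad$. By \eqref{E:P} and compactness, $V_K=V+K$. In particular $V=0$ only when all $z(U)$ vanish.

\begin{lemma}\label{L:closed}
A closed $k$-subspace $V$ of $\Ad$ is either $ky$ for an id\`ele $y$, or $\Ad^S=\{x:x_v=0\text{ for }v\in S\}$ for a set $S$ of places.
\end{lemma}

\begin{proof}
Suppose that $V$ contains an id\`ele $y$. The Pontryagin dual of $\Ad/ky$ has dimension one over $k$, so $V=ky$ or $V=\Ad$.

Otherwise let $y\in V$, and let $K$ be a compact open $\cO$-submodule of $\Ad$. Since $y$ is not an id\`ele, the open $\cO$-module $M=\{x:xy\in K\}$ is not compact. Riemann--Roch gives $k+M=\Ad$, so $\Ad y\subset ky+K$. As $K$ is arbitrary, $\Ad y\subset V$. Thus $V$ is a closed ideal, and the closed ideals are the $\Ad^S$.
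\end{proof}

Call a nonzero point \emph{discrete} in the first case, and of \emph{ideal type} in the second. Write $w_m=w_{K_m}$. By \eqref{E:twosteps} and \eqref{E:P}, for $x\in V_{K_m}$ we have
\begin{equation}\label{E:tworec}
w_{m+1}(x)=w_m(x)-B_mw_m(x)^q,\qquad w_{m+1}(\theta x)=\theta w_m(x)-C_mw_m(x)^q .
\end{equation}
When $(B_m,C_m)\ne(0,0)$, put $\eta_m=C_m/B_m\in\mathbb P^1(\kappa)$. Let $\Theta=\{\theta^{q^j}:j\in\ZZ\}$.

\subsubsection*{Discrete points}
The basic example is $z^0(U)=\sum_{a\in k\cap U}1/a$. For this point, $w_0$ is the projection $\Ad=k\oplus K_0\to k$. For $m\ge0$ we claim that
\begin{equation}\label{E:Wm}
w_m(x)=\sum_v\Big\langle\frac{L_m}{\prod_{i=0}^m(t-\theta^{q^i})},x_v\Big\rangle,\qquad B_m=L_m^{1-q},\qquad C_m=\theta^{q^{m+1}}L_m^{1-q}.
\end{equation}
For $m=0$ the first formula is the residue theorem. For any $m$, evaluating it at $e_m$ and $e'$ gives the other two. The first recurrence in \eqref{E:tworec} then gives it for $m+1$.

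Now let $z$ be any discrete point, with support $ky$. By \eqref{E:P}, $w_K(ay)$ is independent of $K$ for small $K$, and it is $k$-linear in $a$. Writing $y\in k^\times\iota^{\ZZ}\cO^\times$, we get
\begin{equation}\label{E:discrete}
z(U)=c\,z^0(g\iota^nU),\qquad c\in\kappa^\times,\quad g\in\cO^\times,\quad n\in\ZZ .
\end{equation}
Modulo $K_m$, the element $g$ multiplies $e_m$ and $e'$ by constants in $\FF_q^\times$. Hence \emph{a discrete point has $\eta_m\in\Theta$ for all large $m$}.

\subsubsection*{Points of ideal type}
Let $V=\Ad^S\ne0$. For $v\notin S$ write $w_m|_{k_v}=\langle W_{m,v},\cdot\rangle$. Then $W_{m,v}\ne0$, and \eqref{E:tworec} gives
\begin{equation}\label{E:shtuka}
(t-\theta)W_{m,v}=(B_mt-C_m)W_{m,v}^{(1)} .
\end{equation}

\begin{lemma}\label{L:ideal}
Let $z$ be a point of ideal type.
\begin{enumerate}
\item Every $\eta_m$ is defined, and $\eta_m=\eta_0^{q^m}\notin\Theta$.
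\item $S=\{v:(B_0,C_0)\in Z_v\}$.
\item For $v\notin S$, the element $\delta_v\omega_v/W_{0,v}$ is a unit solution of $y^{(1)}=h_v(B_0,C_0)y$.
\item The point $z$ is determined by $B_0$, $C_0$ and the $W_{0,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\notin S$ be finite, and let $n_\zeta$ be the order of $W_{m,v}$ at a root $\zeta$ of $v$. By \eqref{E:shtuka},
\[
n_\zeta=\ord_\zeta(B_mt-C_m)+n_{\zeta^{1/q}} .
\]
One $n_\zeta$ is finite, so all are. Summing over $\zeta$ shows that $(B_m,C_m)\notin Z_v$ and that the $n_\zeta$ are equal. They are zero because $w_m|_{k_v}$ has kernel $\cO_v$. If $\infty\notin S$, comparing orders at $\infty$ gives $B_m\ne0$, and the kernel of $w_0$ shows that $W_{0,\infty}/\delta_\infty$ is a unit. Now (3) follows from \eqref{E:shtuka}.

By \eqref{E:tworec} and \eqref{E:shtuka},
\begin{equation}\label{E:ratio}
W_{m+1,v}=\frac{\theta B_m-C_m}{B_mt-C_m}\,W_{m,v}\qquad(m\in\ZZ).
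\end{equation}
The left side is nonzero, so $\eta_m\ne\theta$. Substituting \eqref{E:ratio} into \eqref{E:shtuka} for $m+1$ gives $\eta_{m+1}=\eta_m^q$. This proves (1).

For (2) it remains to treat $v\in S$. If $v=\infty$, then $e_0\notin V_{K_0}$ and so $B_0=0$. Suppose that $v$ is given by a monic prime $a$ of degree $n$. The groups $aK_0\subset K_n$ differ only at $v$, so $w_n=w_{aK_0}$ on $V$ by \eqref{E:P}. At a place $v'\notin S$ this says that $a(t)W_{n,v'}=a(\theta)W_{0,v'}$. By \eqref{E:ratio}, $a(t)$ is a constant multiple of $\prod_{0\le m<n}(B_mt-C_m)$. Hence $(B_0,C_0)\in Z_v$.

By (1), (2) and \eqref{E:ratio}, the data in (4) determine $V$ and all the $w_m$. So they determine $z$ on the nontrivial cosets of every $aK_m$, which proves (4).
\end{proof}

\subsection{Proof of Theorem~\ref{T:Presentation}}
\emph{The map is defined and integral.} Write $\rho[U]$ for the germ $\ev z_1(U)=(z^0(\iota^dU))_d$. By \eqref{E:Wm}, $\rho(B_0)=B$ and $\rho(C_0)=C$. We have $\prod_{i=0}^dh_v(1,\theta^{q^i})=\omega_v^{(d+1)}/\omega_v$, and $y_v$ has germ $\omega_v^{(d+1)}/L_d$. So \eqref{E:Wm} also gives
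\begin{equation}\label{E:soliton}
\rho[x+K_0]\cdot\sum_v\langle\delta_v\omega_v/y_v,x_v\rangle=1\qquad(x\notin K_0).
\end{equation}
Here the coefficients of $\omega_v$ are scalars in $\ok$. Thus $\rho[x+K_0]$ is an element of $\cQ$ of weight one.

Choose $K'=aK_m$ containing $K_0$ and $x$. The series $\ev E_K$ is given by the polynomials $X\prod_{0\ne b\in k\cap\iota^dK}(1-X/b)$. Therefore $\ev(E_{K'}\circ E_{K_0}^{-1})$ is a polynomial of degree $\#(K'/K_0)$ with linear term $X$, and it vanishes at $1/\rho[x+K_0]$. By the remark after \eqref{E:twoE}, its coefficients are polynomials in $B,C,\sigma^mB,\sigma^mC$. Reversing this polynomial gives a homogeneous monic equation for $\rho[x+K_0]$ over $\cD$.

Since $\cD$ is normal, $\rho[x+K_0]\in\cD$. Applying $\sigma^{\pm1}$, scaling and additivity, we get $\rho[U]\in\cD$ for all $U$. So $\rho$ is defined. It is integral because $\sigma^m\cD^0$ is integral over $\ok[\sigma^mB,\sigma^mC]$.

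\smallskip
\emph{It is injective on $\kappa$-points.} Let $\xi:\cD\to\kappa$ be a $\ok$-algebra homomorphism, and put $z=\xi\circ\rho$. By Lemma~\ref{L:N}(3), the restriction of $\xi$ to $\cD^0$ is given by $(B_0,C_0)$ and by the $\xi(y_v)$ with $(B_0,C_0)\notin Z_v$. For such $v$ we may apply $\xi$ to \eqref{E:soliton} with $x\in k_v$. This recovers $\xi(y_v)$ from $z$. The same argument applies to each $\xi\circ\sigma^m$, so $z$ determines $\xi$.

\smallskip
\emph{It is surjective on $\kappa$-points.} The zero point comes from the projection to weight zero.

Let $z$ be of ideal type. By Lemmas~\ref{L:ideal} and~\ref{L:N}, the data $(B_0,C_0)$ and $\delta_v\omega_v/W_{0,v}$ define a point of $\cD^0$. It extends to $\cD$ by \eqref{E:loc}, because $\eta_0\notin\Theta$. Let $z'$ be the resulting point of $\cR$. By \eqref{E:sigma}, $z'$ has $\eta_m=\eta_0^{q^m}\notin\Theta$ for $m\ge0$, so it is of ideal type. It has the same $B_0,C_0$ as $z$, and the same $W_{0,v}$ by \eqref{E:soliton}. Hence $z'=z$.

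Finally, take a point of $\cD^0$ with $(B,C)=(1,\theta^q)$. It also extends to $\cD$ by \eqref{E:loc}. The resulting point of $\cR$ has $\eta_0\in\Theta$, so it is discrete. By \eqref{E:sigma}, the action of $\cO^\times$ on $\cN$ extends to $\cD$ and commutes with $\sigma$. By \eqref{E:soliton}, $g\in\cO^\times$ sends $\rho[U]$ to $\rho[g^{-1}U]$. So the set of points coming from $\cD$ is stable under $\cO^\times$, under $\sigma^{\pm1}$ and under scaling. By \eqref{E:discrete} it contains every discrete point.

\smallskip
An integral morphism that is bijective on geometric points is a universal homeomorphism. A universal homeomorphism between perfect schemes is an isomorphism \cite[Lem.~3.8]{BS17}. \qed

\section{Step III: Linear independence}

\subsection{The formulation}
Put $\widetilde\cD=\cC\otimes_k\cD$. By Lemma~\ref{L:N}(1) we have $\cB_s(k^{\ab})=\oF\otimes\cB_s(k')$. So by \eqref{E:Moore}, the weight $s$ part $\widetilde\cD_s$ is the subspace of $\fS$ spanned by the germs $\sigma^mf_{s,b}$ with $b\in\cB_s(k^{\ab})$.

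\begin{theorem}\label{T:Indep}
\begin{enumerate}
\item Every element of $\widetilde\cD_s$ has a limit, and this limit lies in $\ok\tp^s$.
\item The germs $f_{s,b}$ of admissible pairs span $\widetilde\cD/(\sigma-1)\widetilde\cD$ over $\ok$.
\item Let $J$ be a set of admissible pairs whose germs form a basis of this quotient. Then the numbers $\Li_{\bj}$, for all words $\bj$ in $J$, are linearly independent over $\Pi$.
\end{enumerate}
\end{theorem}

For $j\in J$ we write $(s_j,b_j)$ for the pair and $f_j$ for its germ. The weight $\wt(\bj)$ of a word is the sum of its $s_j$.

\subsection{A lemma on difference equations}

\begin{lemma}\label{L:size}
Let $s$ be a positive integer, and let $b_i\in\cB_s(k^{\ab})$ be such that the $f_{s,b_i}$ are linearly independent modulo $(\sigma-1)\widetilde\cD$. Let $h=\sum c_ib_i$ with $c_i\in\FF_q(t)$. If $g\in\ok(t)$ satisfies
\[
g^{(1)}=(t-\theta^q)^s(g+h),
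\]
then all $c_i$ are zero.
\end{lemma}

\begin{proof}
After multiplying by an element of $\FF_q[t]$, we may assume that $c_i\in\FF_q[t]$ and that $g$ has no pole in $\oF$. If $\alpha$ is a pole of $g$, then $\alpha^q$ is a pole of $g^{(1)}$ and hence of $g$. This would give infinitely many poles, so $g\in\ok[t]$. By degrees, the equation with $h=0$ has no nonzero solution. So $g$ is unique, and its coefficients lie in $(k^{\ab})^{\perf}$.

Take the Gauss norm at a place of $\ok$. Let $M=q^{sq/(q-1)}$ if the place is infinite, and $M=1$ otherwise. Then $\|h\|\le M$ and $\|(t-\theta^q)^s\|=M^{q-1}$. If $\|g\|>M$, the equation gives $\|g\|^q=M^{q-1}\|g\|$, a contradiction. So the coefficients of $g$ lie in $\cB_s(k^{\ab})$.

The germ $g^{(d)}(\theta)/L_d^s$ therefore lies in $\widetilde\cD_s$. Its image under $\sigma-1$ is $\sum c_i(\theta)f_{s,b_i}$. Hence all $c_i(\theta)$ vanish.
\end{proof}

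\subsection{Proof of Theorem~\ref{T:Indep}}
(1) Put $G=f_{s,\lambda^{sq}}$. Then $G(d)=\lambda^{sq}\prod_{i=1}^d(1-\theta^{1-q^i})^{-s}$, which tends to $\tp^s$. For $s>0$, every $b\in\cB_s(k^{\ab})$ can be written as $\varepsilon\lambda^{sq}+b'$, with $\varepsilon\in\oF$ and $(s,b')$ admissible. Germs of admissible pairs tend to zero, and $\widetilde\cD_0$ consists of the periodic germs. This proves (1).

\smallskip
(2) The weight zero part of the quotient vanishes. So it remains to treat $cG$, with $c$ periodic and $s>0$. We have
\[
(\sigma-1)(c^*G)=cG+\sigma\big(c^*(G-\sigma^{-1}G)\big),\qquad G-\sigma^{-1}G=G\cdot\big(1-(1-\theta/\theta^{q^d})^s\big).
\]
The last germ is a linear combination of germs $f_{s,\lambda^{sq}\theta^{-i}}$ with $i\in\ZZ[1/p]$ and $0<i\le s$. These pairs are admissible, and they remain so when $b$ is multiplied by an element of $\oF$. This proves (2).

\smallskip
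(3) Suppose that there is a nontrivial relation. It involves finitely many letters $j$. The $p$th power map is an automorphism of $\widetilde\cD$ that commutes with $\sigma$. After raising the relation to a power of $p$, we may thus assume that the $s_j$ and the exponents of $\tp$ are integers. For $\bj=(j_1,\dots,j_r)$ put
\[
\cL_{\bj}=\sum_{d_1>\dots>d_r\ge0}\ \prod_{i=1}^r(b_{j_i}\Omega^{s_{j_i}})^{(d_i)} .
\]
By admissibility this series converges for $|t|\le q$. It satisfies
\begin{equation}\label{E:L}
\cL_{\bj}(\theta)=\tp^{-\wt(\bj)}\Li_{\bj},\qquad\cL_{\bj j}^{(-1)}=\cL_{\bj j}+(b_j\Omega^{s_j})^{(-1)}\cL_{\bj}.
\end{equation}
For any $M$, the functions $\Omega^a\cL_{\bj}$ with $a\ge0$ and $a+\wt(\bj)\le M$ satisfy a triangular system as in Theorem~\ref{T:ABP}. Dividing our relation by $\tp^M$ for large $M$, we obtain a nontrivial relation
\[
\sum_{\bj}\sum_{a\in\ZZ}c_{\bj,a}\,\Omega^a\cL_{\bj}=0,\qquad c_{\bj,a}\in\ok(t).
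\]

Among all such relations, choose one whose maximal word length $r$ is least, and then one with the fewest terms of length $r$. Dividing by some $c\,\Omega^a$, we may assume that $c_{\bj_0,0}=1$ for a word $\bj_0$ of length $r$.

Twist the relation by $(-1)$, expand it by \eqref{E:L}, and subtract the original. The result has fewer terms of length $r$, so all its coefficients vanish. For $|\bj|=r$ this gives $c_{\bj,a}^{(-1)}(t-\theta)^a=c_{\bj,a}$. Hence $c_{\bj,a}=0$ for $a\ne0$, and $c_{\bj,0}\in\FF_q(t)$.

If $r=0$, the relation now reads $1=0$. So write $\bj_0=\bi j_0$, and put $s=s_{j_0}$ and $g=c_{\bi,s}$. The vanishing of the coefficient of $\Omega^s\cL_{\bi}$ gives
\[
g^{(1)}=(t-\theta^q)^s\Big(g+\sum_{s_j=s}c_{\bi j,0}\,b_j\Big).
\]
Since $c_{\bi j_0,0}=1$, this contradicts Lemma~\ref{L:size}. \qed

\section{Step IV: The period map}

\subsection{Limits of reciprocal sums}
We extend $\ev$, $\lim$ and $\per$ to perfections. For $r\in\cR^{\perf}$ we write $\lim r$ for the limit of its image in $\cT^{\perf}$.

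\begin{lemma}\label{L:limit}
If $r\in\cR^{\perf}$ and $\per\lim r=0$, then $\lim r=0$ in $\cP^{\perf}$.
\end{lemma}

\begin{proof}
By Theorems~\ref{T:Presentation} and~\ref{T:Indep}(1) and the transcendence of $\tp$, we may assume that $r$ is homogeneous. Let $\mathfrak a$ be the ideal generated by the $[U]$ with $U$ outer. It is killed by $\lim$. As $\cP^{\perf}$ is reduced, it suffices to show that $r$ vanishes at every point $z$ that kills $\mathfrak a$.

The support of such a point lies in $\{x_\infty=0\}$. If $z\ne0$, then $z$ is of ideal type with $B_0=0$, so $S=\{\infty\}$ by Lemma~\ref{L:ideal}. Scale $z$ so that $C_0=-1$. Then \eqref{E:tworec} gives
\[
w_0(\theta x)=\theta w_0(x)+w_0(x)^q .
\]
Thus $w_0$ is an isomorphism from $k/A$ onto the torsion of the Carlitz module, and it determines $z$. The automorphisms of $\ok/k$ permute these isomorphisms transitively.

So all nonzero points that kill $\mathfrak a$ are conjugate up to scaling. One of them is $\per\circ\lim$, which sends $C_0$ to $-\tp^{q-1}\neq0$. Since $r$ is homogeneous and vanishes at this point, it vanishes at all of them, and also at the zero point.
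\end{proof}

\subsection{Proof of Theorems~\ref{T:KZ} and~\ref{T:Structure}}
Put $\widetilde\cR=(\cC\otimes_k\cR)^{\perf}$. By Theorem~\ref{T:Presentation}, $\widetilde\cR\otimes_{k^{\perf}}\ok=\widetilde\cD$. Choose elements $r_i\in\widetilde\cR$ that form a $k^{\perf}$-basis modulo $(\sigma-1)\widetilde\cR$. They also give a $\ok$-basis of $\widetilde\cD/(\sigma-1)\widetilde\cD$. So, with $J$ as in Theorem~\ref{T:Indep}, there is an invertible change of basis
\[
r_i\equiv\sum_{j\in J}m_{ij}f_j\pmod{(\sigma-1)\widetilde\cD}.
\]

By Theorem~\ref{T:Reduction}(1), the map $\sigma-1$ is surjective on $\cT^{\perf}$ with kernel $k^{\perf}$. Choose $I_{\bi}\in\cT^{\perf}$ with $I_\emptyset=1$ and $(\sigma-1)I_{i\bi}=r_iI_{\bi}$. By Lemmas~\ref{L:Words} and~\ref{L:zs}, the preimage in $\cT$ of $\sum\widetilde\cR I_{\bi}$ satisfies the hypotheses of Theorem~\ref{T:Reduction}(3). So it is all of $\cT$. By Theorem~\ref{T:Reduction}(2), every summand $F$ therefore satisfies
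\begin{equation}\label{E:expand}
[F]=\sum_{\bi}\lim a_{\bi}\cdot\lim I_{\bi}\quad\text{in }\cP^{\perf},\qquad a_{\bi}\in\cR^{\perf}.
\end{equation}

Now apply Lemma~\ref{L:Words} to $\widetilde\cD\to\fS$, with the letters $f_j$ and the partial sums of the series $\Li_{\bj}$. Induction on $r=|\bi|$ expresses $\ev I_{\bi}$ through these partial sums. Passing to the limit with Theorem~\ref{T:Indep}(1), we get
\[
\per\lim I_{\bi}\in\sum_{|\bj|=r}m_{i_1j_1}\cdots m_{i_rj_r}\Li_{\bj}+\sum_{|\bj|<r}\Pi\Li_{\bj}.
\]
By Theorem~\ref{T:Indep}(3), the numbers $\per\lim I_{\bi}$ are linearly independent over $\Pi$. They span the same $\Pi$-module as the $\Li_{\bj}$ with $\bj$ a word in $J$.

Suppose that $\sum_xF(x)=0$. In \eqref{E:expand} each $\per\lim a_{\bi}$ lies in $\Pi$, so each is zero. By Lemma~\ref{L:limit}, $[F]=0$ in $\cP^{\perf}$. Thus $[F]^{p^e}=0$ in $\cP$ for some $e$, and $[F^{p^e}]=0$ by Corollary~\ref{C:Frob}. The converse is clear. This proves Theorem~\ref{T:KZ}.

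The span in Theorem~\ref{T:Structure}(2) is a perfect $\ok$-algebra. It contains $\per\lim z_1(e'+K_0)$, whose $(q-1)$st power is $-\tp^{q-1}/\theta$, so it contains $\Pi$. It also contains every $\per\lim I_{\bi}$. Conversely, \eqref{E:expand} puts every Shintani sum in the $\Pi$-span of these numbers. By Lemma~\ref{L:Words}, that $\Pi$-span contains $\Li_{\bj}$ for every admissible word $\bj$, so it is the $\Pi$-span of all $\Li_{\bj}$. It is stable under $p$th roots, since $(s/p,b^{1/p})$ is admissible whenever $(s,b)$ is. This proves parts (2) and (3) of Theorem~\ref{T:Structure}. \qed

\subsection{Proof of Theorem~\ref{T:MZV}}
Here we work in $\cT$ itself. Put $u=z_1(e_0+K_0)$ and $u'=z_1(e'+K_0)$, so that $\ev u=(1/L_d)_d$. By Theorem~\ref{T:Reduction}(1), an element of $\cT$ is determined by its images under $\sigma-1$ and $\ev$. For tuples $\fs$ of positive integers, define $I_{\fs}\in\cT$ by $I_\emptyset=1$ and
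\[
(\sigma-1)I_{(s,\fs)}=u^sI_{\fs},\qquad\ev I_{\fs}=\Big(\sum_{d>d_1>\dots>d_r\ge0}\prod_iL_{d_i}^{-s_i}\Big)_d .
\]
By induction these elements multiply by the usual harmonic product $*$. Their $k$-span $\cM$ is thus a ring, and it contains every $Y$ with $(\sigma-1)Y\in u\,k[u]\cM$.

By \eqref{E:twoE}, $(\sigma-1)\gamma_j=-u^{q-1}\gamma_{j-1}^q$. So all $\gamma_j$ lie in $\cM$, and $\gamma_1=-I_{(q-1)}$. By \eqref{E:Goss}, $z_s(e_0+K_0)\in u\,k[u]\cM$. This element is the formal sum of $a^{-s}$ over monic $a$ of degree $d$. By induction on the depth, all truncated MZV's lie in $\cM$. It therefore suffices to show that $\per$ is injective on $\lim\cM$.

We first derive Thakur's identity \cite{T09} from the rules. By \eqref{E:twosteps},
\[
\theta\,\sigma u=u+\sum_{c\in\FF_q^\times}z_c,\qquad z_c=z_1(e_0+ce'+K_0).
\]
The three-term relation gives $z_c(cu+u')=uu'$, and $cu+u'$ divides $u^{q-1}-u'^{\,q-1}$ as a polynomial. So $\theta\,\sigma(u)(u^{q-1}-u'^{\,q-1})$ is a universal polynomial in $u,u'$. Computing it with independent variables $u,u'$ gives $u^q$. On the other hand, the coefficients of $X^q$ in \eqref{E:twoE} give
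\[
\theta(u^{q-1}-u'^{\,q-1})=\theta B_0-C_0=L_1\,\sigma I_{(q-1)} .
\]
Hence, in $\cT$,
\begin{equation}\label{E:fundamental}
u^q=L_1\,\sigma(uI_{(q-1)}).
\end{equation}

Let $\fh$ and $\ft$ be tuples. Write ${}^{q+}\ft$ for $\ft$ with its first entry increased by $q$, where ${}^{q+}\emptyset=(q)$. Write $\fh^+$ for $\fh$ with its last entry increased by $1$. Multiply \eqref{E:fundamental} by $\sigma I_{\ft}$ and sum over $d$. Then prefix the entries of $\fh$ one at a time and apply $\lim$. The constants of summation are zero, since Thakur's identity holds for every $d\ge0$. We obtain
\[
\lim I_{(\fh,{}^{q+}\ft)}+\lim I_{(\fh,q,\ft)}=L_1\lim I_{(\fh,1,(q-1)*\ft)}+L_1\lim I_{(\fh^+,(q-1)*\ft)} .
\]
The second term is omitted if $\ft=\emptyset$, and the last if $\fh=\emptyset$. These are the relations of \cite{IKN26}, now proved in $\cP$.

All tuples in this relation have the same weight. Order them by depth and then lexicographically; $(\fh,{}^{q+}\ft)$ is the smallest. Hence $\lim\cM$ is spanned by $1$ and the $\lim I_{\fs}$ for which all $s_i\le q$ and the last entry is less than $q$. For these tuples, \eqref{E:Goss} gives $\per\lim I_{\fs}=\zeta_A(\fs)$.

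These values form a $k$-basis of the MZV's in each weight \cite{CCM23,IKLNP24}, and the spaces of different weights are in direct sum \cite[Thm.~2.2.1]{C14}. So $\per$ is injective on $\lim\cM$. \qed

\end{document}
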